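\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof of Bistability for a Mean Field Model of Collective Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Fokker-Planck equation of the Czir\'ok model on a circle.
Garnier, Papanicolaou, and Yang found its stationary states and proved that the order states are linearly stable when the noise is strong and the interaction is not too strong.
We give a shorter, self-contained proof.
In a norm scaled with the noise level the linearized interaction stays bounded, while transport and noise damp every nonzero spatial mode arbitrarily fast as the noise grows.
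Stability then follows from Duhamel's formula, with no Volterra kernel to compute or estimate.
The argument also shows that the restriction on the strength of the interaction is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Locusts placed in a ring-shaped arena march together, either clockwise or counterclockwise, and seldom reverse their direction \cite{Buhl}.
The Czir\'ok model \cite{Czirok} describes this bistability by agents whose noisy velocities relax toward a function of the velocities of their neighbors.

We recall only the work closest to ours.
Garnier, Papanicolaou, and Yang \cite{GPY} analyze the mean field limit of the model.
Their main result consists of Propositions 1--3 of their paper, which is cited here with the numbering of the arXiv version.
In the notation of sections \ref{sec:model}--\ref{sec:stability}, it makes three assertions.
\begin{enumerate}
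\item The stationary states are the spatially uniform Gaussian densities $\rho_\xi$ whose mean velocity solves $\xi=G(\xi)$.
\item The $0$th-order mode of the linearization at $\rho_\xi$ is stable if and only if $G'(\xi)<1$. (One borderline case needs a correction; see Remark \ref{rem:border}.)
\item If $|G'(\xi)\phi_k|<1$ for all $k\ne0$, then all the other modes are stable once the noise level $\sigma$ is large enough.
\end{enumerate}
The third assertion is the hard one.
It is proved in \cite{GPY} by deriving a Volterra equation for the momentum of each mode, computing its kernel in closed form, and bounding the integral of the kernel separately for short and long times.
The resulting bound tends to $|G'(\xi)\phi_k|$ as $\sigma\to\infty$, which is the origin of the hypothesis.
Butt\`a \textit{et al.} \cite{BFOZ,BGHOP} study the variant with normalized interaction.
The stability proof in \cite{BGHOP} takes the same route, and we know of no simpler one in the literature.

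Our contribution is to replace the analysis of the kernel by a comparison of two time scales.
In a suitable norm, the interaction acts on a time scale that does not shrink as $\sigma\to\infty$.
Without the interaction, the lifetime of a nonzero mode tends to zero, as one sees by minimizing a quadratic polynomial (Lemma \ref{lem:damping}).
So the mode is damped before the interaction can amplify it.
This proves the third assertion in a few lines, for the norms and initial data of \cite{GPY}, and with no hypothesis on $G'(\xi)\phi_k$.
The same lemma reduces the second assertion to a scalar differential equation.
For the first one, a sign argument replaces the explicit singular solutions used in \cite{GPY}.

We keep from \cite{GPY} the observation that the stationary flux is constant, the use of Fourier variables and characteristics, and the equation for the mean velocity. All of these are rederived below.
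The fast damping is known as enhanced dissipation.
For the Fokker-Planck operator it is classical in plasma physics \cite{LB,SO}, and Bedrossian \cite{Bed} obtains it from the same integral along characteristics that we use.
Albritton and Ohm \cite{AO} and Gu and He \cite{GH} use enhanced dissipation to control the interaction in other models of self-propelled particles.
What we add is the observation that, in the norm \eqref{eq:norm}, this effect alone settles the stability question of \cite{GPY}.
No result from these papers is used in our proofs.

Section \ref{sec:model} recalls the model and section \ref{sec:stationary} finds its stationary states.
Section \ref{sec:stability} contains the stability proof, and section \ref{sec:nonsym} notes that it also covers the normalized interaction.
We conclude in section \ref{sec:conclusion}.
The appendix, which the main proof does not use, improves the explicit noise threshold found in the appendix of \cite{GPY}.
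We do not revisit the fluctuation limit sketched in \cite{GPY} or the formal large deviation principle stated there.

\section{Model and Mean Field Equation}
\label{sec:model}

The agents live on a circle of length $L$, and their positions and velocities obey
\[
dx_i=u_i\,dt,\qquad
du_i=\Big[G\Big(\frac1N\sum_{j=1}^N u_j\,\phi(x_i-x_j)\Big)-u_i\Big]dt+\sigma\,dW_i .
\]
Here $\sigma>0$, the $W_i$ are independent Brownian motions, and $G$ is smooth and odd.
The influence function $\phi\ge0$ is even and $L$-periodic, with $\frac1L\int_0^L\phi=1$.
Its Fourier coefficients
\[
\phi_k=\frac1L\int_0^L\phi(x)e^{iD_kx}dx,\qquad D_k=\frac{2\pi k}{L},
\]
satisfy $|\phi_k|\le\phi_0=1$. Our starting point is the associated mean field equation
\begin{equation}
\label{eq:FP}
\partial_t\rho=-u\,\partial_x\rho-\partial_u\big[(G(M_\rho)-u)\rho\big]+\frac{\sigma^2}{2}\partial_u^2\rho ,
\end{equation}
where $M_\rho(t,x)=\iint u'\phi(x')\rho(t,x-x',u')\,du'dx'$.
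Throughout the paper we use the Fourier transform
\[
\hat\rho_k(\eta)=\frac1L\int_0^L\!\!\int_\RR\rho(x,u)\,e^{iD_kx-i\eta u}\,du\,dx ,
\]
which turns $\partial_x$, $\partial_u$, and $u$ into $-iD_k$, $i\eta$, and $i\partial_\eta$. We also set
\[
F_\xi(u)=\frac{e^{-(u-\xi)^2/\sigma^2}}{\sqrt{\pi\sigma^2}},\qquad
\hat F_\xi(\eta)=e^{-i\xi\eta-\sigma^2\eta^2/4},\qquad
\rho_\xi(x,u)=\frac1LF_\xi(u).
\]

\section{Stationary Analysis}
\label{sec:stationary}

A stationary state is a time-independent probability density $\rho$ that solves \eqref{eq:FP} in the sense of distributions, the drift terms $u\rho$ and $G(M_\rho)\rho$ being integrable.

\begin{proposition}
\label{prop:stationary}
The stationary states are exactly the densities $\rho_\xi$ with $\xi=G(\xi)$.
\end{proposition}

\begin{proof}
These densities are stationary because $M_{\rho_\xi}=\xi$ and $(\xi-u)F_\xi=\frac{\sigma^2}{2}F_\xi'$.

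Let $\rho$ be any stationary state, and let $\xi=\iint u\rho\,du\,dx$.
Integration of \eqref{eq:FP} in $u$ shows that $\int u\rho\,du$ does not depend on $x$, so that $M_\rho\equiv\xi$.
The function $f=\hat\rho_k$ is of class $C^1$, since $u\rho$ is integrable, and it satisfies
\begin{equation}
\label{eq:ode}
(\eta+D_k)f'=-\Big(iG(\xi)\eta+\frac{\sigma^2}{2}\eta^2\Big)f .
\end{equation}
Hence $(\eta+D_k)(|f|^2)'=-\sigma^2\eta^2|f|^2\le0$, which means that $|f|$ is largest at $\eta=-D_k$.
If $k\neq0$, then \eqref{eq:ode} at this point gives $f(-D_k)=0$, and so $f\equiv0$.
If $k=0$, we divide \eqref{eq:ode} by $\eta$ and use $f(0)=1/L$ to get $f=\hat F_{G(\xi)}/L$.
Thus $\rho=\rho_{G(\xi)}$, and comparing mean velocities gives $\xi=G(\xi)$.
\end{proof}

The state with $\xi=0$ is called the disorder state, and those with $\xi\ne0$ are the order states.

\section{Linear Stability Analysis}
\label{sec:stability}

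Fix $\xi=G(\xi)$. Writing $\rho=\rho_\xi+\rho^{(1)}$ in \eqref{eq:FP} and keeping the first-order terms gives
\[
\partial_t\rho^{(1)}=-u\,\partial_x\rho^{(1)}-\partial_u\big[(\xi-u)\rho^{(1)}\big]
+\frac{\sigma^2}{2}\partial_u^2\rho^{(1)}-\frac1LG'(\xi)M_{\rho^{(1)}}F_\xi' .
\]
The spatial modes decouple. For a given $k$ we abbreviate
\[
f=\hat\rho^{(1)}_k,\qquad D=D_k,\qquad a=G'(\xi)\phi_k,\qquad H(\eta)=\eta\hat F_\xi(\eta),
\]
and the equation of the mode is
\begin{equation}
\label{eq:mode}
\partial_tf+(\eta+D)\partial_\eta f+\Big(i\xi\eta+\frac{\sigma^2}{2}\eta^2\Big)f=a\,w(t)H(\eta),
\qquad w(t)=\partial_\eta f(t,0).
\end{equation}
As in \cite{GPY}, the $k$th-order mode is called \emph{stable} if the quantity
\begin{equation}
\label{eq:stable}
\|f(t)\|_{L^1}+\|f(t)\|_{L^\infty}+\|\partial_\eta f(t)\|_{L^\infty}
\end{equation}
is bounded on $[0,\infty)$ whenever it is finite for the initial condition $f_0=f(0,\cdot)$.

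\subsection{Duhamel's formula for the modes}
For $t\ge0$ define
\[
\eta_t=e^{-t}(\eta+D)-D,\qquad
m_t(\eta)=\exp\Big(-\int_0^t\Big(i\xi\eta_s+\frac{\sigma^2}{2}\eta_s^2\Big)ds\Big),
\]
and let $(S_tg)(\eta)=m_t(\eta)g(\eta_t)$. The operators $S_t$ form the semigroup that solves \eqref{eq:mode} when $a=0$.
In general, \eqref{eq:mode} says that the derivative in $s$ of $m_s(\eta)f(t-s,\eta_s)$ is $-a\,w(t-s)(S_sH)(\eta)$. Therefore
\begin{equation}
\label{eq:duhamel}
f(t)=S_tf_0+a\int_0^tw(t-s)\,S_sH\,ds .
\end{equation}
Solutions are understood in this form, with $w$ locally bounded.
They exist and are unique by Picard iteration on $w$, using the bounds of the next lemma.\footnote{If $f_0$ is Lipschitz but not $C^1$, the relation $w(t)=\partial_\eta f(t,0)$ is required for almost every $t$. When $k=0$ the equation has a meaning only if $f_0'(0)$ exists. The proofs are the same.}

\subsection{Damping by transport and noise}
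We work with the norm
\begin{equation}
\label{eq:norm}
\|g\|_\sigma=c\,\|g\|_{L^\infty}+\|g'\|_{L^\infty},\qquad c=\sigma+|\xi| ,
\end{equation}
for which $|w(t)|\le\|f(t)\|_\sigma$.
Let $\kappa(t)=t-2\tanh(t/2)$, and note that $\kappa(t)>\max(0,t-2)$ for $t>0$.

\begin{lemma}
\label{lem:damping}
For all $k$, all $t\ge0$, and all bounded Lipschitz functions $g$,
\[
\|S_tg\|_\sigma\le2e^{-\sigma^2D^2\kappa(t)/4}\,\|g\|_\sigma ,
\qquad\text{and}\qquad \|H\|_\sigma\le\frac{2c}{\sigma}.
\]
\end{lemma}

\begin{proof}
Let $t>0$. We have $|m_t|=e^{-A}$, where, with $z=\eta+D$,
\begin{equation}
\label{eq:A}
A=\frac{\sigma^2}{2}\int_0^t\eta_s^2\,ds
=\frac{\sigma^2}{2}\Big[\frac{1-e^{-2t}}{2}z^2-2D(1-e^{-t})z+D^2t\Big]
\ge\frac{\sigma^2}{2}D^2\kappa(t).
\end{equation}
The last expression is the minimum of the quadratic polynomial in $z$. By the Cauchy-Schwarz inequality,
\[
|m_t'|=e^{-A}\Big|\int_0^t(i\xi+\sigma^2\eta_s)e^{-s}ds\Big|
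\le\big(|\xi|+\sigma\sqrt A\big)e^{-A}\le c\,e^{-A/2}.
\]
Since $(S_tg)'=m_t'\,g(\eta_t)+e^{-t}m_t\,g'(\eta_t)$, the first bound follows.

For the second one, $\sigma|\eta|\le1+\sigma^2\eta^2/4\le e^{\sigma^2\eta^2/4}$ gives $|H|\le1/\sigma$.
Also $H'=(1-\sigma^2\eta^2/2)\hat F_\xi-i\xi H$, and $|1-y|\le e^{y/2}$ for $y\ge0$, so $|H'|\le1+|\xi|/\sigma=c/\sigma$.
\end{proof}

The $L^1$ part of \eqref{eq:stable} is controlled by the other two parts.

\begin{lemma}
\label{lem:L1}
If $f_0\in L^1$ and $\sup_{t\ge0}\|f(t)\|_\sigma<\infty$, then \eqref{eq:stable} is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\tau=\min(t,1)$. Formula \eqref{eq:duhamel}, started at time $t-\tau$, reads
\[
f(t)=S_\tau f(t-\tau)+a\int_0^\tau w(t-s)S_sH\,ds .
\]
A change of variable gives $\|S_sg\|_{L^1}\le e^s\|g\|_{L^1}$.
As $w$ is bounded, this bounds the integral in $L^1$, and also the first term when $t\le1$.
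When $t>1$, the first term is at most $|m_1|\,\|f(t-1)\|_{L^\infty}$ in modulus, and $|m_1|$ is a Gaussian function by \eqref{eq:A}.
\end{proof}

\subsection{The $0$th-order mode}

\begin{proposition}
\label{prop:zero}
The $0$th-order mode is stable if and only if either $G'(\xi)<1$, or $G'(\xi)=1$ and $\xi=0$.
\end{proposition}

\begin{proof}
Here $D=0$, $a=G'(\xi)$, and $m_t(\eta)=\hat F_\xi(\eta)/\hat F_\xi(e^{-t}\eta)$. Thus $S_tH=e^{-t}H$, and \eqref{eq:duhamel} becomes
\[
f(t)=S_tf_0+a\Big(\int_0^te^{s-t}w(s)\,ds\Big)H .
\]
By Lemmas \ref{lem:damping} and \ref{lem:L1}, the quantity \eqref{eq:stable} is bounded if and only if $w$ is bounded.
Differentiating at $\eta=0$, we get
\[
w(t)=e^{-t}f_0'(0)-i\xi(1-e^{-t})f_0(0)+a\int_0^te^{s-t}w(s)\,ds ,
\]
that is, $w'=(a-1)w-i\xi f_0(0)$ with $w(0)=f_0'(0)$.
The solution is bounded for all values of $f_0(0)$ and $f_0'(0)$ precisely in the stated cases.
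\end{proof}

\begin{remark}
\label{rem:border}
The criterion in \cite{GPY} is $G'(\xi)<1$. It misses the case $\xi=0$, $G'(0)=1$, where $w$ is constant.
In every other case, and in particular for all order states, the two criteria coincide.
\end{remark}

\subsection{The $k$th-order modes}

\begin{proposition}
\label{prop:k}
There is a number $\sigma_0$, depending only on $L$, $\xi$, and $G'(\xi)$, such that all the modes $k\ne0$ are stable when $\sigma>\sigma_0$.
\end{proposition}

\begin{proof}
Let $B_T=\sup_{t\le T}\|f(t)\|_\sigma$, which is finite by \eqref{eq:duhamel} and Lemma \ref{lem:damping}.
We have $|w|\le B_T$ on $[0,T]$, $|a|\le|G'(\xi)|$, and $|D|\ge2\pi/L$.
Taking norms in \eqref{eq:duhamel} therefore gives
\[
B_T\le2\|f_0\|_\sigma+\varepsilon(\sigma)B_T,\qquad
\varepsilon(\sigma)=4|G'(\xi)|\Big(1+\frac{|\xi|}{\sigma}\Big)\int_0^\infty e^{-\pi^2\sigma^2\kappa(s)/L^2}ds .
\]
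Since $\kappa(s)>\max(0,s-2)$, dominated convergence shows that $\varepsilon(\sigma)\to0$ as $\sigma\to\infty$.
Choose $\sigma_0$ so that $\varepsilon(\sigma)\le1/2$ for $\sigma>\sigma_0$.
Then $B_T\le4\|f_0\|_\sigma$ for all $T$ and all $k\ne0$, and Lemma \ref{lem:L1} completes the proof.
\end{proof}

\subsection{Conclusion}
Propositions \ref{prop:stationary}--\ref{prop:k} give the main result of \cite{GPY}, without the hypothesis $|G'(\xi)\phi_k|<1$.

\begin{theorem}
\label{thm:main}
For every $\sigma>0$, the stationary states of \eqref{eq:FP} are the densities $\rho_\xi$ with $\xi=G(\xi)$.
If $G'(\xi)<1$, then all the modes of $\rho_\xi$ are stable for $\sigma$ large enough.
If $G'(\xi)>1$, or if $G'(\xi)=1$ and $\xi\neq0$, then the $0$th-order mode is unstable for every $\sigma$.
\end{theorem}

Suppose that $u-G(u)$ is the derivative of an even double-well potential whose critical points $0$ and $\pm\xi_e$ are nondegenerate.
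Then $G'(\pm\xi_e)<1<G'(0)$. The disorder state is unstable, and strong noise makes both order states linearly stable, however deep the wells are.

For example, the simulations of \cite{GPY} with the parameter $h=10$ have $G'(\xi_e)=-7/5$ and $\phi_1=\frac5\pi\sin\frac\pi5$, so that $|G'(\xi_e)\phi_1|\approx1.31$.
A finite noise threshold is computed numerically there, but the sufficient condition of \cite{GPY} does not apply. Theorem \ref{thm:main} covers this case.

\section{The Nonsymmetric Case}
\label{sec:nonsym}

In the normalized model \cite{GPY,BFOZ,BGHOP}, the average $M_\rho$ is divided by the local mass $\iint\phi(x')\rho(t,x-x',u')\,du'dx'$.
The densities $\rho_\xi$ with $\xi=G(\xi)$ remain stationary.
Linearization replaces the weight $u'$ in $M_{\rho^{(1)}}$ by $u'-\xi$, so the modes satisfy \eqref{eq:mode} with
\[
w(t)=\partial_\eta f(t,0)+i\xi f(t,0).
\]
The inequality $|w(t)|\le\|f(t)\|_\sigma$ still holds. Hence Lemma \ref{lem:L1} and Proposition \ref{prop:k} hold with the same proofs.
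For $k=0$, the computation in the proof of Proposition \ref{prop:zero} now gives $w'=(G'(\xi)-1)w$.
Thus $\rho_\xi$ is linearly stable for large $\sigma$ if and only if $G'(\xi)\le1$.

\section{Conclusion}
\label{sec:conclusion}

We have reduced the stability theorem for the Czir\'ok model to one estimate for the equation without interaction.
That estimate explains why noise favors order in this model.
Strong noise spreads the velocities, and transport then erases any spatial modulation faster than alignment can reinforce it.
Only the spatial average survives, and its behavior is decided by $G'(\xi)$.

\appendix

\section{An Explicit Noise Threshold}

The appendix of \cite{GPY} shows that a mode $k\ne0$ is stable when
\[
|a|\Big(1+\frac{3\sqrt{2\pi}}{\sigma|D|}+\frac{6|\xi|}{\sigma^2|D|}+\frac{e^{-1}}{1+\sigma^2D^2/2}\Big)<1 .
\]
So that no quantitative information is lost, we prove that the weaker condition
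\begin{equation}
\label{eq:explicit}
|a|\Big(\frac{2\sqrt2}{\sigma|D|}+\frac{2|\xi|}{\sigma^2|D|}\Big)<1
\end{equation}
is sufficient. Here we do use the Volterra equation of \cite{GPY}, but conservation of mass makes its kernel an exact derivative.

Let $K(t)=(S_tH)'(0)$. Differentiating \eqref{eq:duhamel} at $\eta=0$ gives
\[
w(t)=(S_tf_0)'(0)+a\int_0^tK(s)w(t-s)\,ds ,
\]
and the first term is bounded by Lemma \ref{lem:damping}.
If $|a|\int_0^\infty|K|\,dt<1$, then $w$ is bounded, and the mode is stable by \eqref{eq:duhamel} and Lemmas \ref{lem:damping} and \ref{lem:L1}.

Put $y=1-e^{-t}$ and $b=\sigma|D|/\sqrt2$.
The characteristic from $\eta=0$ is $\eta_t=-Dy$, and the integrals of $y$ and $y^2$ over $[0,t]$ are $t-y$ and $t-y-y^2/2$. Hence
\[
(S_tH)(0)=-De^{i\xi Dt}q(t),\qquad q(t)=y\,e^{-b^2(t-y)} .
\]
At $\eta=0$, equation \eqref{eq:mode} is the continuity equation $\partial_tf+D\,\partial_\eta f=0$.
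Applied to $S_tH$, it gives $K=(e^{i\xi Dt}q)'$.

Since $(t-y)'=y$, we have $\int_0^\infty q\,dt=1/b^2$.
The derivative $q'=(1-y-b^2y^2)e^{-b^2(t-y)}$ changes sign once, at a time when $q\le y\le1/b$.
As $q$ vanishes at $0$ and at infinity, $\int_0^\infty|q'|\,dt\le2/b$. Consequently
\[
\int_0^\infty|K|\,dt\le\frac2b+\frac{|\xi D|}{b^2}
=\frac{2\sqrt2}{\sigma|D|}+\frac{2|\xi|}{\sigma^2|D|},
\]
which proves that \eqref{eq:explicit} is sufficient.

\end{document}
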